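\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hypo}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title[Transport maps via Dyson Brownian motion]{Transport maps for $\beta$-matrix models\\ via Dyson Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bekerman, Figalli and Guionnet on approximate transport maps between one-cut non-critical $\beta$-matrix models. The expansion of the map in powers of $1/N$ is replaced by a comparison principle: Dyson Brownian motion preserves majorization, and this controls how the associated heat-flow map changes every gap between eigenvalues. The proof covers all $\beta>0$. It gives an error in total variation smaller than any power of $1/N$, and estimates on the map which hold at every point.
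\end{abstract}
\maketitle

\section{Introduction.}

Let $\beta>0$, and let $V:\R\to\R$ be a continuous potential with $V(x)/\log|x|\to+\infty$ as $|x|\to\infty$. The associated $\beta$-matrix model is the probability measure
\[
\PP^N_V(d\lambda):=\frac1{Z_V^N}\,\Delta(\lambda)^\beta\, e^{-N\sum_iV(\lambda_i)}\,d\lambda,
\qquad \Delta(\lambda):=\prod_{1\le i<j\le N}|\lambda_i-\lambda_j|.
\]
Bekerman, Figalli and Guionnet \cite{BFG} proved that, in the one-cut non-critical regime, $\PP_V^N$ is carried onto $\PP^N_{V+W}$, up to a small error in total variation, by a map which to leading order acts on each eigenvalue separately. Universality of local statistics is a direct consequence. The purpose of this paper is to give a simpler proof of their theorem.
\medskip

For general $\beta$, the local limits of the Gaussian model were identified in \cite{VV,RRV}. Universality has been proved by local relaxation \cite{BEY1,BEY2}, by tridiagonal models \cite{KRV}, by a change of variables \cite{Shch}, and recently by characterizing the limits through their loop equations \cite{BH}. These arguments compare local statistics and do not give the transport theorem.

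The construction in \cite{BFG} interpolates between the two potentials and solves the linearized Monge--Amp\`ere equation approximately. An ansatz leads to three coupled integral equations. One then has to estimate a remainder which is cubic in the fluctuations, and to expand the resulting $N$-dimensional flow to second order in $1/N$. The extensions to several cuts \cite{Be} and several matrices \cite{FG} follow this scheme; see also the book \cite{Gu}. Expansions of exact transport maps for convex multimatrix models are obtained in \cite{JNP}.
\medskip

Our main idea is that the map can be estimated without being expanded. We start from Shcherbina's change of variables \cite{Shch}. After a truncation, it turns $\PP_V^N$ into the Gaussian model tilted by $e^F$, where the force $\nabla F$ is weaker than the Gaussian confinement by a factor $\eps=O(\log N/N)$. We remove the tilt with the heat-flow map of Kim and Milman \cite{KM}, run along Dyson Brownian motion. A discrete maximum principle shows that this process preserves majorization. It follows that the map moves each eigenvalue by at most $\eps$ and multiplies each gap by $1+O(\eps)$, and these are the two estimates that the theorem requires. The flow solves the continuity equation exactly, so there is no ansatz and no remainder.

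This step, Proposition \ref{prop:flow}, is an analogue for gaps of Caffarelli's contraction theorem \cite{Caff} and of the Lipschitz bounds in \cite{KM,MS}. To our knowledge it is new. The linear equation for the difference of two coupled Dyson Brownian motions is taken from \cite{BEYY}. The comparison principle for the coordinatewise order is well known (see \cite{BDLL}). In the absence of noise, preservation of majorization is a case of Borcea's theorem on zeros of polynomials \cite{Bo}.
\medskip

We now state the results. The equilibrium measure $\mu_V$ is the probability measure minimizing $\int V\,d\mu-\frac\beta2\iint\log|x-y|\,d\mu\,d\mu$. It is characterized by the existence of a constant $c_V$ such that
\[
U_V(x):=V(x)-\beta\int\log|x-y|\,d\mu_V(y)-c_V
\]
is nonnegative and vanishes $\mu_V$-a.e. (see \cite[Theorem 1.1]{BG}). Our two assumptions are those of \cite{BFG}.

\begin{hypo}\label{hypo1}
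The support of $\mu_V$ is an interval $[a_V,b_V]$, on which $\mu_V$ has a density bounded below by a positive multiple of $\sqrt{(x-a_V)(b_V-x)}$.
\end{hypo}

\begin{hypo}\label{hypo2}
The minimum of $U_V$ is not attained outside $[a_V,b_V]$.
\end{hypo}

As in \cite{BFG}, the second one serves to confine the eigenvalues. By \cite[Proposition 2.1]{BG}, for every neighborhood $I$ of $[a_V,b_V]$ there are $C,c>0$ such that
\begin{equation}\label{conf}
\PP_V^N(\lambda\notin I^N)\le Ce^{-cN}.
\end{equation}
We write $\|\mu-\nu\|_{TV}:=\sup_{\|\chi\|_\infty\le1}|\int\chi\,d\mu-\int\chi\,d\nu|$ and $\delta_N:=e^{-(\log N)^2}$. Constants $C,c>0$ may depend on $\beta$ and on the potentials, but never on $N$.

\begin{thm}\label{thm:T}
Let $V$ and $V+W$ be potentials of class $C^r$, $r\ge13$, satisfying Hypotheses \ref{hypo1} and \ref{hypo2}. There is an increasing $C^{r-2}$ diffeomorphism $T_0$ of $\R$, affine near $\pm\infty$, with $(T_0)_\#\mu_V=\mu_{V+W}$, and for each $N\ge2$ there is a $C^{r-2}$ diffeomorphism $T^N$ of $\R^N$ with components
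\[
T^{N,i}(\lambda)=T_0(\lambda_i)+\frac1N\,T_1^{N,i}(\lambda),
\]
such that
\begin{equation}\label{TV}
\bigl\|(T^N)_\#\PP^N_V-\PP^N_{V+W}\bigr\|_{TV}\le C\delta_N
\end{equation}
and, for all $\lambda\in\R^N$ and all $i,j$,
\begin{equation}\label{T1}
|T_1^{N,i}(\lambda)|\le C\log N,\qquad
|T_1^{N,i}(\lambda)-T_1^{N,j}(\lambda)|\le C\log N\,|\lambda_i-\lambda_j|.
\end{equation}
The map $T^N$ commutes with permutations and preserves the order of the coordinates.
\end{thm}

This contains \cite[Theorem 1.4]{BFG}. That theorem assumes $V',W\in C^{30}$ and provides a $C^{23}$ map with error $C(\log N)^3/N$, together with a splitting $T_1^N=X_1^N+X_2^N/N$ such that
\[
\sup_i\|X_1^{N,i}\|_{L^4(\PP^N_V)}\le C\log N,\qquad \|X_2^N\|_{L^2(\PP_V^N)}\le C\sqrt N(\log N)^2,
\]
and $|X_1^{N,i}-X_1^{N,j}|\le C\sqrt N\log N\,|\lambda_i-\lambda_j|$ for all $i,j$ with probability greater than $1-N^{-N/C}$. To recover it, take $r=30$, $X_1^N=T_1^N$ and $X_2^N=0$.

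Universality follows. Let $\tilde P^N_V$ be the law under $\PP_V^N$ of the eigenvalues arranged in increasing order, and let $\|\nabla f\|_\infty$ denote the Lipschitz constant of $f$ for the maximum norm.

\begin{thm}\label{thm:univ}
Under the assumptions of Theorem \ref{thm:T} there is a constant $C$ such that the following holds for all $m,M$ and all Lipschitz $f:\R^m\to\R$ supported in $[-M,M]^m$.
\begin{enumerate}
\item If $i+m\le N$, then
\begin{multline*}
\biggl|\int f\Bigl(\bigl(N(\lambda_{i+k}-\lambda_i)\bigr)_{k\le m}\Bigr)d\tilde P^N_{V+W}
-\int f\Bigl(\bigl(NT_0'(\lambda_i)(\lambda_{i+k}-\lambda_i)\bigr)_{k\le m}\Bigr)d\tilde P^N_V\biggr|\\
\le C\delta_N\|f\|_\infty+C\,\frac{M\log N+M^2}{N}\,\|\nabla f\|_\infty .
\end{multline*}
\item If $m\le N$, then
\begin{multline*}
\biggl|\int f\Bigl(\bigl(N^{2/3}(\lambda_k-a_{V+W})\bigr)_{k\le m}\Bigr)d\tilde P^N_{V+W}\\
-\int f\Bigl(\bigl(N^{2/3}T_0'(a_V)(\lambda_k-a_V)\bigr)_{k\le m}\Bigr)d\tilde P^N_V\biggr|\\
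\le C\delta_N\|f\|_\infty+C\Bigl(\frac{\log N}{N^{1/3}}+\frac{M^2}{N^{2/3}}\Bigr)\|\nabla f\|_\infty ,
\end{multline*}
and similarly at the right edge.
\end{enumerate}
\end{thm}

\begin{rem}
The bound (1) implies the bulk estimate of \cite[Theorem 1.5]{BFG}, and (2) implies the edge estimate as soon as $N\ge M^6$. The edge estimate is printed there with a term $M^2/N^{4/3}$. The Taylor expansion used in both proofs gives $M^2/N^{2/3}$ after rescaling, and for $N\ge M^6$ either term is absorbed by $\log N/N^{1/3}$. The proof in \cite{BFG} also describes $X_1^N$ through a linear ODE. That description is not part of the theorem, and our argument does not provide it.
\end{rem}

In Section \ref{sect:flow} we construct transport maps for perturbations of the Gaussian model. In Section \ref{sect:red} we reduce a general model to such a perturbation, and in Section \ref{sect:end} we deduce the two theorems. Apart from the characterization of $\mu_V$ and \eqref{conf}, the only results we quote are the existence of Dyson Brownian motion and the form of its transition density.

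\section{Transport along the Dyson flow}\label{sect:flow}

Let $G(x):=\beta x^2/4$ and $n:=\beta N/2$, so that $\PP_G^N$ has density proportional to $\Delta(x)^\beta e^{-n|x|^2/2}$. For bounded $F:\R^N\to\R$, let $\nu_F$ be the probability measure proportional to $e^F\,\PP^N_G$. We call a function symmetric if it is invariant under permutations of the coordinates, and for $x_i\ne x_j$ we set
\[
\nabla_{ij}F(x):=\frac{\partial_iF(x)-\partial_jF(x)}{x_i-x_j}.
\]
This section is devoted to the following result.

\begin{prop}\label{prop:flow}
Let $0<\eps<1$, and let $F$ be a bounded symmetric $C^1$ function with $|\partial_iF|\le\eps n$ and $|\nabla_{ij}F|\le\eps n$ for all $i\ne j$. For every $\delta>0$ there is a $C^\infty$ diffeomorphism $\Phi$ of $\R^N$, commuting with permutations, such that $\|\Phi_\#\nu_F-\PP_G^N\|_{TV}\le\delta$ and
\[
|\Phi_i(x)-x_i|\le\eps,\qquad
\sqrt{1-\eps}\le\frac{\Phi_i(x)-\Phi_j(x)}{x_i-x_j}\le\sqrt{1+\eps}\quad(x_i\ne x_j).
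\]
\end{prop}

\subsection{Dyson Brownian motion}
Let $\CC:=\{x_1<\dots<x_N\}$ and let $B$ be a standard Brownian motion in $\R^N$. We use two classical facts, valid for all $\beta>0$.

First, for $x\in\CC$ the equation
\[
dX_i=dB_i+\frac\beta2\sum_{j\ne i}\frac{ds}{X_i-X_j},\qquad X(0)=x,
\]
has a unique strong solution $X^x$ with continuous paths in $\overline\CC$. Almost surely it lies in $\CC$ for a.e.\ $s$, and its drift is locally integrable in time (\cite{CL}; see also \cite[Theorem 1]{De}).

Second, for symmetric $h\ge0$ the function $Q_sh(x):=\E\,h(X^x(s))$ is given by
\begin{equation}\label{kernel}
Q_sh(x)=c_s\int_{\R^N}e^{-(|x|^2+|y|^2)/2s}\,K(x/s,y)\,h(y)\,\Delta(y)^\beta\,dy,
\end{equation}
where $c_s^{-1}=\int e^{-|y|^2/2s}\Delta(y)^\beta dy$ and $K$ is the multivariate Bessel function (\cite[Sections 2 and 4]{Ro}, \cite[Section 1]{De}). It is smooth, symmetric in $x$, and satisfies $K(0,y)=1$ and $|\partial_x^\alpha K(x,y)|\le C_{\alpha,N}|y|^{|\alpha|}e^{|x||y|}$. For bounded $h$, formula \eqref{kernel} defines a smooth function of $(s,x)\in(0,\infty)\times\R^N$, symmetric in $x$, which solves the backward equation
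\begin{equation}\label{heat}
\partial_sQ_sh=\tfrac12\,\Delta^{-\beta}\operatorname{div}\bigl(\Delta^\beta\,\nabla Q_sh\bigr)\qquad\text{on }\{\Delta\ne0\}.
\end{equation}

Collecting the Gaussian factors in \eqref{kernel}, we see that whenever $1+\kappa s>0$,
\begin{equation}\label{gauss}
Q_s\bigl(e^{-\kappa|\cdot|^2/2}h\bigr)(x)=c_{s,\kappa}\,
\exp\Bigl(-\frac{\kappa|x|^2}{2(1+\kappa s)}\Bigr)\,\bigl(Q_{s/(1+\kappa s)}h\bigr)\Bigl(\frac{x}{1+\kappa s}\Bigr),
\end{equation}
with $c_{s,\kappa}>0$ independent of $x$.

\subsection{Comparing two trajectories}
For $x,y\in\overline\CC$, write $x\succ y$ ($x$ majorizes $y$) if the sums $z_k:=\sum_{i>k}(x_i-y_i)$ satisfy $z_0=0$ and $z_k\ge0$ for all $k$. In that case $x-y=\sum_{k=1}^{N-1}z_k(e_{k+1}-e_k)$. Since $\overline\CC$ is convex, a symmetric $C^1$ function $h$ is nondecreasing for $\succ$ if and only if $\nabla_{ij}h\ge0$ for all $i\ne j$. This is Schur's criterion.

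\begin{lem}\label{lem:comp}
Let $x,y\in\CC$, and let $X=X^x$ and $X'=X^y$ be driven by the same Brownian motion. Almost surely, for all $s\ge0$:
\begin{enumerate}
\item $\sum_i|X_i(s)-X_i'(s)|\le\sum_i|x_i-y_i|$;
\item if $x\succ y$, then $X(s)\succ X'(s)$.
\end{enumerate}
\end{lem}

\begin{proof}
The difference $Z:=X-X'$ is absolutely continuous, and for a.e.\ $s$
\[
\dot Z_i=-\sum_{j\ne i}c_{ij}(Z_i-Z_j),\qquad c_{ij}=c_{ji}:=\frac{\beta}{2(X_i-X_j)(X_i'-X_j')}>0 .
\]
Hence $\frac{d}{ds}\sum_i|Z_i|=-\sum_{i<j}c_{ij}(Z_i-Z_j)(\operatorname{sgn}Z_i-\operatorname{sgn}Z_j)\le0$, which is (1).

For (2), let $z_k:=\sum_{i>k}Z_i$ for $0\le k\le N$, so that $z_0\equiv z_N\equiv0$ and $Z_i=z_{i-1}-z_i$. Summing by parts, with the convention $c_{N+1,j}=c_{i,0}=0$, we get
\begin{align*}
\dot z_k&=-\sum_{j\le k<i}c_{ij}(Z_i-Z_j)\\
&=\sum_{j\le k<i}\Bigl[(c_{ij}-c_{i+1,j})(z_i-z_k)+(c_{ij}-c_{i,j-1})(z_{j-1}-z_k)\Bigr].
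\end{align*}
Both configurations are ordered, so $c_{ij}$ decreases as $i$ and $j$ move apart. Therefore $\dot z_k\ge0$ whenever $z_k=\min_lz_l$. The absolutely continuous function $\min_lz_l$ is thus nondecreasing, and it starts from $0$.
\end{proof}

\subsection{Integrating the flow}

\begin{proof}[Proof of Proposition \ref{prop:flow}]
We dilate the variables by $\sqrt n$. Then $\PP_G^N$ acquires a density $\gamma$ proportional to $\Delta^\beta e^{-|x|^2/2}$, the assumptions become $|\partial_iF|\le a:=\eps\sqrt n$ and $|\nabla_{ij}F|\le\eps$, and the displacement has to be bounded by $a$. Add a constant to $F$ so that $f:=e^F$ satisfies $\int f\gamma=1$.

We claim that, for $0<s\le1$,
\begin{equation}\label{grad}
|\partial_i\log Q_sf|\le a,\qquad
-\frac{\eps}{1+\eps s}\le\nabla_{ij}\log Q_sf\le\frac{\eps}{1-\eps s}.
\end{equation}
By symmetry and continuity it is enough to work in $\CC$. Lemma \ref{lem:comp}(1) gives $Q_sf(x)\le e^{a\sum_i|x_i-y_i|}Q_sf(y)$, which is the first bound. For the second, take $\kappa=\pm\eps$ and $h:=e^{\kappa|\cdot|^2/2}f$. Then $\nabla_{ij}\log h=\nabla_{ij}F+\kappa$, so $h$ is nondecreasing for $\succ$ if $\kappa=\eps$, and nonincreasing if $\kappa=-\eps$. By Lemma \ref{lem:comp}(2), $Q_{s/(1+\kappa s)}h$ has the same monotonicity. By \eqref{gauss}, $\nabla_{ij}\log Q_sf+\kappa/(1+\kappa s)$ is then nonnegative in the first case and nonpositive in the second. This proves \eqref{grad}.

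For $0<s<1$ define
\[
f_s(x):=(Q_sf)(\sqrt{1-s}\,x),\qquad v_s:=-\frac{\nabla\log f_s}{2(1-s)} .
\]
In these variables \eqref{heat} is the continuity equation $\partial_s(f_s\gamma)+\operatorname{div}(v_sf_s\gamma)=0$ on $\{\Delta\ne0\}$, and \eqref{grad} reads
\[
|v_s^i|\le\frac{a}{2\sqrt{1-s}},\qquad
-\frac{\eps}{2(1-\eps s)}\le\frac{v_s^i(x)-v_s^j(x)}{x_i-x_j}\le\frac{\eps}{2(1+\eps s)} .
\]
Fix a small $\tau>0$, and let $\Phi$ be the flow of $v_s$ from time $\tau$ to time $1-\tau$. On this interval the field is smooth, bounded and commutes with permutations, so $\Phi$ is a $C^\infty$ diffeomorphism commuting with permutations. The three bounds above have integrals $a$, $\log\sqrt{1-\eps}$ and $\log\sqrt{1+\eps}$ over $(0,1)$. Integrating $\dot x_i$ and $\frac d{ds}\log|x_i-x_j|$ along a trajectory therefore gives both estimates on $\Phi$. In particular the flow preserves $\{\Delta\ne0\}$, and the continuity equation yields $\Phi_\#(f_\tau\gamma)=f_{1-\tau}\gamma$. Hence
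\[
\|\Phi_\#(f\gamma)-\gamma\|_{TV}\le\int\bigl(|f-f_\tau|+|f_{1-\tau}-1|\bigr)\gamma .
\]
As $\tau\to0$ we have $f_\tau\to f$ on $\{\Delta\ne0\}$, by continuity of the paths and the first bound in \eqref{grad}. Also $f_{1-\tau}\to Q_1f(0)=\int f\gamma=1$. By bounded convergence, the right-hand side is at most $\delta$ for $\tau$ small.
\end{proof}

\section{Reducing to a perturbation of the Gaussian model}\label{sect:red}

Let $\sigma:=\mu_G$ be the semicircle law, with density $\frac1{2\pi}\sqrt{4-x^2}$ on $[-2,2]$. In this section we prove:

\begin{prop}\label{prop:red}
Let $V\in C^r$, $r\ge13$, satisfy Hypotheses \ref{hypo1} and \ref{hypo2}. There is an increasing $C^{r-2}$ diffeomorphism $\zeta$ of $\R$, affine near $\pm\infty$, with $\zeta_\#\sigma=\mu_V$, and for each large $N$ there is a bounded symmetric $C^1$ function $F$, such that
\[
|\partial_iF|+|\nabla_{ij}F|\le C\log N,\qquad
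\bigl\|(\zeta^{\otimes N})_\#\nu_F-\PP_V^N\bigr\|_{TV}\le C\delta_N .
\]
\end{prop}

An affine map can be absorbed into $\zeta$, so we assume $[a_V,b_V]=[-2,2]$. We write $\nu(g):=\int g\,d\nu$, and $g[x,y]:=\int_0^1g'(ux+(1-u)y)\,du$ for the divided difference of $g$. The Sobolev space $H^{-k}(\R)$ carries the norm $\|\eta\|_{-k}^2:=\int|\hat\eta(\xi)|^2(1+\xi^2)^{-k}d\xi$. If $\Lambda$ is supported in a fixed square, the Cauchy--Schwarz inequality in Fourier variables gives
\begin{equation}\label{tensor}
|(\eta\otimes\eta)(\Lambda)|\le C\|\Lambda\|_{C^{2k}}\|\eta\|_{-k}^2 .
\end{equation}

\subsection{Factoring the operator $\Xi_V$}
Let $\omega$ be the arcsine law, with density $(\pi\sqrt{4-x^2})^{-1}$ on $(-2,2)$, and set
\[
\Xi_Vf(x):=V'(x)f(x)-\beta\int f[x,y]\,d\mu_V(y),\qquad Dg(x):=\frac2\beta\int g[x,y]\,d\omega(y).
\]
The next lemma is a form of Tricomi's classical inversion formula \cite{Tr}. Written with divided differences it holds on the whole line, so no matching at the edges is needed.

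\begin{lem}\label{lem:Xi}
For $g\in C^2(\R)$ we have $\Xi_GDg=g-\omega(g)$. The function $S:=DV'\in C^{r-2}(\R)$ is positive near $[-2,2]$, and
\[
\mu_V=S\sigma,\qquad U_V'=S\,U_G',\qquad \Xi_Vf=\Xi_G(Sf)\quad\text{for all }f\in C^1(\R).
\]
\end{lem}

\begin{proof}
For $g(x)=(z-x)^{-1}$ with $z$ large we have $g[x,y]=g(x)g(y)$, whence
\[
Dg=\frac{2g}{\beta\sqrt{z^2-4}},\qquad \Xi_Gg=\frac\beta2\bigl(\sqrt{z^2-4}\,g-1\bigr),\qquad \omega(g)=\frac1{\sqrt{z^2-4}} .
\]
The first identity thus holds for such $g$. It extends to polynomials by expanding in $1/z$, and then to $C^2$ by approximation on compact intervals. For $g=V'$ it reads
\begin{equation}\label{PV}
V'(x)-\beta\,PV\!\int\frac{S(y)\,d\sigma(y)}{x-y}=S(x)U_G'(x)+\omega(V'),\qquad x\ne\pm2 .
\end{equation}
Since $U_V=U_G=0$ a.e.\ on $[-2,2]$, the logarithmic potential of $\mu_V-S\sigma$ is affine a.e.\ on that interval. The polynomials $P_k(2\cos t):=\cos kt$ are orthogonal for $\omega$, and $\int\log|x-y|P_k(x)\,d\omega(x)=-P_k(y)/k$ for $k\ge1$ and $|y|\le2$. So $\mu_V-S\sigma$ annihilates $P_k$ for $k\ge2$, and it equals $\varphi\,\omega$ with $\varphi$ affine. Positivity of $\mu_V$ forces $\varphi(\pm2)\ge0$. If $\varphi(2)>0$, then $U_V'(x)\to-\infty$ as $x\downarrow2$, which is impossible because $U_V$ is continuous, nonnegative and zero at $2$. The same argument applies at $-2$, so $\varphi=0$.

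Thus $\mu_V=S\sigma$, and $S>0$ on $[-2,2]$ by Hypothesis \ref{hypo1}. The left-hand side of \eqref{PV} is $U_V'$, so $\omega(V')=0$, $U_V'=SU_G'$ and $\Xi_GS=V'$. The last identity now follows from $(Sf)[x,y]=f(x)S[x,y]+S(y)f[x,y]$.
\end{proof}

\subsection{Changing variables}
This step is due to Shcherbina \cite[Section 2.1]{Shch}, who carried it out for analytic $V$. Let
\[
H_S(x):=\int_2^xS(y)\,|y^2-4|^{1/2}\,dy,\qquad \zeta:=H_S^{-1}\circ H_1\quad\text{near }[-2,2],
\]
where $H_1$ corresponds to $S\equiv1$. Since $S\sigma$ and $\sigma$ have the same mass, $\zeta$ fixes $\pm2$ and $\zeta_\#\sigma=\mu_V$. Outside $[-2,2]$ we have $U_G'(x)=\frac\beta2\operatorname{sgn}(x)\sqrt{x^2-4}$ and $U_V'=SU_G'$. Hence
\begin{equation}\label{UU}
U_V\circ\zeta=U_G\qquad\text{near }[-2,2].
\end{equation}
Away from $\pm2$, $\zeta$ is clearly of class $C^{r-2}$ with $\zeta'>0$. Near $2$, the substitution $y=2+u(x-2)$ gives $H_S(x)=(x-2)|x-2|^{1/2}A_S(x)$ with $A_S$ positive and of class $C^{r-2}$. There $\zeta$ solves
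\[
(\zeta-2)A_S(\zeta)^{2/3}=(x-2)A_1(x)^{2/3},
\]
and the inverse function theorem gives the same conclusion. The point $-2$ is treated alike. We keep $\zeta$ on a small compact interval $J$ containing $[-2,2]$ in its interior, and extend it to a $C^{r-2}$ diffeomorphism of $\R$ which is affine near $\pm\infty$.

Let $\hat\PP$ be the law of $x=(\zeta^{-1}(\lambda_i))_{i\le N}$ under $\PP^N_V$, and set
\[
L(u,v):=\log\zeta[u,v]\in C^{r-3}(\R^2),\qquad \eta_x:=\sum_i\delta_{x_i}-N\sigma .
\]
Up to an additive constant, $\log(d\hat\PP/d\PP_G^N)$ equals
\[
\frac\beta2\sum_{i,j}L(x_i,x_j)+\Bigl(1-\frac\beta2\Bigr)\sum_i\log\zeta'(x_i)-N\sum_i(V\circ\zeta-G)(x_i).
\]
By \eqref{UU}, $V\circ\zeta-G-\beta\int L(\cdot,v)\,d\sigma(v)$ is constant on $J$. Therefore
\begin{equation}\label{tilt}
\frac{d\hat\PP}{d\PP_G^N}(x)\propto e^{q(\eta_x)}\ \text{ on }J^N,\qquad
q(\eta):=\frac\beta2(\eta\otimes\eta)(L)+\Bigl(1-\frac\beta2\Bigr)\eta(\log\zeta').
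\end{equation}
In the definition of $q$ we multiply $L$ and $\log\zeta'$ by smooth cutoffs equal to $1$ on $J^2$ and on $J$, which does not affect \eqref{tilt}. Since $r-3\ge10$, \eqref{tensor} shows that $q$ is then a continuous quadratic polynomial on $H^{-5}$. It does not depend on $N$.

\subsection{Bounding the fluctuations}
The next argument is a condensed version of a standard one. It combines an energy estimate, as in \cite{MMS}, with one integration by parts, as in \cite{Jo} and \cite[Section 3.4]{BFG}.

\begin{lem}\label{lem:fluct}
There is a constant $C_0$ such that $\hat\PP(\|\eta_x\|_{-5}>C_0\log N)\le\delta_N$.
\end{lem}

\begin{proof}
We work under $\PP_V^N$, and set $M_N:=\sum_i\delta_{\lambda_i}-N\mu_V$.

\emph{Step 1: a rough bound.} The density of $\PP^N_V$ is proportional to
\[
\rho:=e^{\frac\beta2\Sigma-N\sum_iU_V(\lambda_i)},\qquad \Sigma:=\iint_{x\ne y}\log|x-y|\,dM_N(x)\,dM_N(y).
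\]
The density of $\mu_V$ is bounded, and $\int\Sigma\,d\mu_V^{\otimes N}=-N\iint\log|x-y|\,d\mu_Vd\mu_V$. So Jensen's inequality with respect to $\mu_V^{\otimes N}$ gives $\int\rho\ge e^{-CN}$.

Now replace $\log|x-y|$ by $\log|x-y+\ii/N|$ in $\Sigma$. This increases the kernel by a function of $x-y$ with integral $\pi/N$, so the cross terms between the $\lambda_i$ and $\mu_V$ change by $O(N)$ and the other terms increase. Restoring the diagonal, we obtain
\begin{align*}
\Sigma-CN\log N&\le\iint\log|x-y+\ii/N|\,dM_N(x)\,dM_N(y)\\
&=-\int_0^\infty e^{-\xi/N}|\hat M_N(\xi)|^2\,\frac{d\xi}\xi\le CN-c\|M_N\|_{-1}^2 .
\end{align*}
Here we used $\log|Nx+\ii|=\int_0^\infty e^{-\xi/N}(1-\cos x\xi)\,d\xi/\xi$ and $M_N(1)=0$, and then $|\hat M_N(\xi)|\le2N$ for $\xi>N$. Since $\int e^{-NU_V}\le\int e^{-U_V}<\infty$, it follows that $\|M_N\|_{-1}^2\le C_1N\log N$ with probability at least $1-e^{-N}$, if $C_1$ is large.

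Fix $\theta\in C_c^\infty(\{S>0\})$ equal to $1$ on a neighborhood $I$ of $[-2,2]$. By \eqref{conf}, the event
\[
E:=\{\lambda\in I^N,\ \|M_N\|_{-1}^2\le C_1N\log N\}
\]
has probability at least $1-Ce^{-cN}$.

\emph{Step 2: integration by parts.} Let $p$ be the smallest even integer with $p\ge(\log N)^2$, and note that $\|N\mathbf 1_{E^c}\|_{L^p}\le C$. Given a real function $g$ with $\|g\|_{C^4(\R)}\le1$, set $f:=\theta\,Dg/S$, so that $\|f\|_{C^3}\le C$, and define
\[
Y:=M_N(\Xi_Vf),\qquad R:=\frac\beta{2N}\iint f[x,y]\,dM_N\,dM_N+\Bigl(1-\frac\beta2\Bigr)\frac1N\sum_if'(\lambda_i).
\]
The variables $Y$, $R$ and $M_N(g)$ are $O(N)$ everywhere. On $E$ we have $Y=M_N(g)$, because $\Xi_Vf=g-\omega(g)$ on $I$ by Lemma \ref{lem:Xi}. On $E$ we also have $|R|\le C\log N$, by \eqref{tensor} applied to $\theta(x)\theta(y)f[x,y]$ with $k=1$. Hence
\[
\|M_N(g)-Y\|_{L^p}\le C,\qquad \|R\|_{L^p}\le C\log N .
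\]
Differentiating the energy along $(\mathrm{id}+tf)_\#\mu_V$ at $t=0$ gives $\mu_V(V'f)=\frac\beta2\iint f[x,y]\,d\mu_Vd\mu_V$. Consequently
\[
Y-R=\sum_i(V'f)(\lambda_i)-\frac\beta N\sum_{i<j}f[\lambda_i,\lambda_j]-\frac1N\sum_if'(\lambda_i)
=-\frac1{N\rho}\sum_i\partial_i\bigl(f(\lambda_i)\rho\bigr).
\]
As $\beta>0$, $\rho$ is locally absolutely continuous in each variable, and we may integrate by parts:
\[
\E\bigl[(Y-R)Y^{p-1}\bigr]=(p-1)\,\E\Bigl[Y^{p-2}\,\frac1N\sum_if(\lambda_i)(\Xi_Vf)'(\lambda_i)\Bigr]\le Cp\,\E\,Y^{p-2}.
\]
By H\"older's inequality, $\|Y\|_{L^p}^2\le\|R\|_{L^p}\|Y\|_{L^p}+Cp$. Thus $\|M_N(g)\|_{L^p}\le C\log N$.

Finally, $\hat\eta_x(\xi)=M_N(e^{\ii\xi\zeta^{-1}})$ and $\|e^{\ii\xi\zeta^{-1}}\|_{C^4}\le C(1+\xi^2)^2$. Minkowski's inequality gives
\[
\bigl\|\,\|\eta_x\|_{-5}^2\bigr\|_{L^{p/2}}\le C(\log N)^2\int\frac{d\xi}{1+\xi^2}.
\]
For $C_0$ large, Markov's inequality then bounds the probability in the statement by $e^{-p}\le\delta_N$.
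\end{proof}

\subsection{Truncating the density}

\begin{proof}[Proof of Proposition \ref{prop:red}]
Apply Lemma \ref{lem:fluct} and \eqref{conf} to $V$, and also to $G$ with $\zeta=\mathrm{id}$. For $\ell:=C_0\log N$ with $C_0\ge1$ large enough, the set
\[
\Omega:=\{x\in J^N:\ \|\eta_x\|_{-5}\le\ell\}
\]
has probability at least $1-C\delta_N$ under both $\hat\PP$ and $\PP_G^N$.

On the ball $\|\eta\|_{-5}\le2\ell$ we have $q=O(\ell^2)$, and the differential of $q$ is $O(\ell)$. Adding a multiple of $\ell^2$ to $q$, which does not affect \eqref{tilt}, we arrange that $\ell^2\le q\le C\ell^2$ on this ball. Take a smooth $\chi:\R\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$, and put
\[
\tilde q(\eta):=\chi\bigl(\|\eta\|_{-5}^2/\ell^2\bigr)\,q(\eta),\qquad F(x):=\tilde q(\eta_x).
\]
Then $F$ is symmetric and $0\le F\le C\ell^2$. The differential of $\tilde q$ at $\eta_x$ is a function $u_x\in H^5(\R)$ of norm at most $C\ell$, and $\partial_iF(x)=u_x'(x_i)$. Since $\|u_x\|_{C^2}\le C\|u_x\|_{H^5}$, both $\partial_iF$ and $\nabla_{ij}F=u_x'[x_i,x_j]$ are $O(\log N)$.

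By \eqref{tilt}, $\nu_F$ and $\hat\PP$ have the same conditional law on $\Omega$, so it remains to show that $\nu_F(\Omega^c)\le C\delta_N$. For large $N$ we have $A:=\int_\Omega e^Fd\PP_G^N\ge e^{\ell^2}/2$. Using $e^F\le e^{C\ell^2}$ outside $J^N$, and $e^F\le1+e^{q(\eta_x)}$ together with \eqref{tilt} on $J^N\setminus\Omega$, we find
\[
\nu_F(\Omega^c)\le\frac1A\int_{\Omega^c}e^Fd\PP^N_G
\le\frac{Ce^{C\ell^2-cN}+1}{A}+\frac{\hat\PP(\Omega^c)}{\hat\PP(\Omega)}\le C\delta_N .\qedhere
\]
\end{proof}

\section{Composing the maps and deducing universality}\label{sect:end}

\begin{proof}[Proof of Theorem \ref{thm:T}]
Let $(\zeta_0,F_0)$ and $(\zeta_1,F_1)$ be given by Proposition \ref{prop:red} for $V$ and $V+W$, and set $T_0:=\zeta_1\circ\zeta_0^{-1}$. For bounded $N$ we can take $T^N=T_0^{\otimes N}$ and enlarge $C$, so let $N$ be large. Proposition \ref{prop:flow} applies to $F_0$ and $F_1$ with $\eps=C\log N/N\le1/2$ and $\delta=\delta_N$, and gives maps $\Phi^0$ and $\Phi^1$. Define
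\[
T^N:=\zeta_1^{\otimes N}\circ(\Phi^1)^{-1}\circ\Phi^0\circ(\zeta_0^{-1})^{\otimes N}.
\]
Each factor is a $C^{r-2}$ diffeomorphism which commutes with permutations and preserves the order of the coordinates. The four factors realize the chain
\[
\PP_V^N\longrightarrow\nu_{F_0}\longrightarrow\PP^N_G\longrightarrow\nu_{F_1}\longrightarrow\PP_{V+W}^N
\]
with an error $O(\delta_N)$ at each step. This proves \eqref{TV}.

Let $x_i:=\zeta_0^{-1}(\lambda_i)$ and $y:=(\Phi^1)^{-1}(\Phi^0(x))$. Then $|y_i-x_i|\le2\eps$ and $y_i-y_j=(1+O(\eps))(x_i-x_j)$. Since $\zeta_1'$ and $\zeta_1''$ are bounded, $T_1^{N,i}=N(\zeta_1(y_i)-\zeta_1(x_i))=O(N\eps)$, and
\[
T_1^{N,i}-T_1^{N,j}=N\Bigl(\zeta_1[y_i,y_j](y_i-y_j)-\zeta_1[x_i,x_j](x_i-x_j)\Bigr)=O\bigl(N\eps|x_i-x_j|\bigr).
\]
As $\zeta_0^{-1}$ is Lipschitz, this is \eqref{T1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
The map $T^N$ commutes with increasing rearrangement, so \eqref{TV} also holds for the ordered laws. At the cost of $C\delta_N\|f\|_\infty$, we may therefore replace a sample of $\tilde P_{V+W}^N$ by $T^N(\lambda)$, where $\lambda$ has law $\tilde P^N_V$.

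For (1), let $g_k:=\lambda_{i+k}-\lambda_i$. We have to compare the values of $f$ at the two vectors with coordinates $N(T^{N,i+k}-T^{N,i})$ and $NT_0'(\lambda_i)g_k$. By construction both coordinates are at least $cNg_k$. So both values of $f$ vanish unless $g_k\le CM/N$ for all $k\le m$. In that case \eqref{T1} and Taylor's formula show that the coordinates differ by at most
\[
Cg_k\log N+CNg_k^2\le C\,\frac{M\log N+M^2}N .
\]

For (2), replacing $T^{N,k}(\lambda)$ by $T_0(\lambda_k)$ costs $CN^{-1/3}\log N\,\|\nabla f\|_\infty$, by \eqref{T1}. The map $T_0$ is bi-Lipschitz and $T_0(a_V)=a_{V+W}$, so only configurations with $|\lambda_k-a_V|\le CMN^{-2/3}$ for all $k\le m$ then contribute. For these,
\[
N^{2/3}\bigl|T_0(\lambda_k)-a_{V+W}-T_0'(a_V)(\lambda_k-a_V)\bigr|\le CM^2N^{-2/3}.
\]
The argument at the right edge is the same.
\end{proof}

\end{document}
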